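\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Subproof}{\noindent{\em Subproof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip}
\title{Packing $T$-joins without an odd Petersen minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that all $T$-cuts of an integer-weighted graph have the same parity. Seymour's cycling conjecture predicts that the largest packing of $T$-joins then equals the smallest $T$-cut, unless there is a Petersen minor in which every branch set contains an odd number of members of $T$. This would extend Tutte's three-edge-colouring and four-flow conjectures. We prove it whenever the smallest $T$-cut has weight at least $m^2n$, where the graph has $m$ edges and $n$ vertices. The conjecture remains open for small cuts. The main step is an excluded minor theorem for covering a forest by circuits, which strengthens the theorem of Alspach, Goddyn and Zhang.
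\end{abstract}

\section{Introduction}

Graphs are finite, and loops and parallel edges are allowed. A {\em cut} is the set $\delta(X)$ of edges with exactly one end in a set $X$ of vertices. A subgraph is {\em even} if all its degrees are even. A {\em weighting} is a function from the edges to the non-negative integers. In sums, a subgraph or set of edges stands for its characteristic function.

Let $T\subseteq V(G)$ have even cardinality. A {\em $T$-join} is a set of edges whose odd-degree vertices are precisely the members of $T$, and $\delta(X)$ is a {\em $T$-cut} if $|X\cap T|$ is odd. Let $\tau(w)$ be the least weight of a $T$-cut under a weighting $w$. We say $w$ {\em packs} if some $\tau(w)$ $T$-joins have sum at most $w$, and $w$ is {\em Eulerian} if the weights of all $T$-cuts have the same parity.

We say $(G,T)$ {\em contains odd Petersen} if there are ten disjoint sets $X_v\subseteq V(G)$, one for each vertex $v$ of the Petersen graph, such that
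\begin{itemize}
\item each $X_v$ induces a connected subgraph, and $|X_v\cap T|$ is odd;
\item some edge joins $X_u$ to $X_v$ whenever $u,v$ are adjacent; and
\item each component left by deleting the ten sets has an even number of vertices in $T$.
\end{itemize}
If $G$ is connected, the ten sets can be enlarged to partition $V(G)$.

Robertson, Seymour and Thomas~\cite{RST} described the highly connected cubic graphs with no Petersen minor, in order to prove Tutte's conjecture that bridgeless cubic graphs with no Petersen minor are three-edge-colourable. The other parts of that proof are in~\cite{RST2,ESST} and the recent preprint~\cite{apex}. Behind it lies a much more general prediction. For $T$-joins, Seymour's cycling conjecture~\cite{cycling} says that {\em if $(G,T)$ does not contain odd Petersen then every Eulerian weighting packs.} If $T$ is the set of vertices of odd degree, three disjoint $T$-joins give a nowhere-zero four-flow. So the conjecture implies Tutte's four-flow conjecture, which is open (see~\cite{Pinter}).

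The cases known include $|T|\le 8$~\cite{CL}, and planar $r$-graphs with $r\le 8$ (see~\cite{CES} and its references). We show that for every $G$ and $T$, the conjecture is correct once $\tau$ is large.

\begin{thm}\label{main}
Let $G$ be connected, with $n$ vertices and $m$ edges, and let $T\subseteq V(G)$ be non-empty with $|T|$ even. The following are equivalent:
\begin{itemize}
\item $(G,T)$ does not contain odd Petersen;
\item every Eulerian weighting $w$ with $\tau(w)\ge m^2n$ packs;
\item every Eulerian weighting $w$ with $\tau(w)$ sufficiently large packs.
\end{itemize}
\end{thm}

An {\em $r$-graph} is a loopless $r$-regular graph in which $|\delta(X)|\ge r$ whenever $|X|$ is odd. The next result is the large-degree case of the conjecture that $r$-graphs with no Petersen minor are $r$-edge-colourable.

\begin{thm}\label{rgraph}
Let $G$ be a connected $r$-graph with $n$ vertices. Then $G$ is $r$-edge-colourable if either
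\begin{itemize}
\item $(G,V(G))$ does not contain odd Petersen and $r\ge n^5/4$, or
\item $G$ has no Petersen minor and $r\ge 25n^3$.
\end{itemize}
\end{thm}

These results fall short of the full conjecture. They say nothing about $\tau=3$, and so do not settle the four-flow conjecture. Their proofs use neither the four-colour theorem nor a computer.

Both follow from a theorem with no restriction on size. Let $J$ be the edge set of a forest in $G$, and let $T(J)$ be its set of odd-degree vertices. Edges outside $J$ are {\em plain}. A cut $D$ is {\em led by} $f$ if $D\cap J=\{f\}$, and then we write
$$\sigma_D(u)=u(D\setminus\{f\})-u(f)$$
for a weighting $u$. We call $u$ {\em admissible} if every cut has even weight and $\sigma_D(u)\ge0$ for every led cut $D$. A {\em solution} for $u$ is a list of circuits whose sum is at most $u$ on plain edges and at least $u$ on $J$. Thus plain edges have capacities, and edges of $J$ have demands.

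\begin{thm}\label{circuits}
If $(G,T(J))$ does not contain odd Petersen, then every admissible weighting has a solution.
\end{thm}

The closest earlier result is that of Alspach, Goddyn and Zhang~\cite{AGZ}. In a graph with no Petersen minor at all, a weighting is a sum of circuits if every cut has even weight and no edge carries more than half of a cut. This follows from \ref{circuits}, on replacing each edge by a plain edge and an edge of $J$ in series. For graphs with no Petersen minor, their theorem could replace \ref{circuits} in our argument. Laso\'n and Micha{\l}ek~\cite{LM} obtained the analogous asymptotic statement for cut polytopes of planar graphs. What is new here is the exact obstruction. The graphs in \ref{main} and \ref{circuits} may have many Petersen minors, provided all of them have the wrong parity.

In section 2 we deduce \ref{main} and \ref{rgraph}. The rest of the paper studies a minimal counterexample to \ref{circuits}. We show that all its demands equal two (section 4), and that it consists of two circuits joined by a matching (section 5). This plan, with its removable circuits, augmenting paths and chains of circuits, comes from~\cite{sums,AGZ}. We must redo each step, because our reductions have to respect $T(J)$. At the end, Ellingham's theorem~\cite{Ellingham} provides a Petersen minor, but not necessarily an odd one. Section 6 finds an odd one.

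\section{Joins and circuits}

We use the theorem of Edmonds and Johnson~\cite{EJ} that for every weighting $w$, some non-negative real combination of $T$-joins is at most $w$ and has coefficients summing to $\tau(w)$.

\medskip
\noindent{\bf Proof of \ref{main}, assuming \ref{circuits}.}
Assume the first statement, and let $w$ be Eulerian with $\tau=\tau(w)\ge m^2n$. Comparing $\delta(\{t\})$ with $\delta(\{t,v\})$, for $t\in T$ and $v\notin T$, shows that cuts other than $T$-cuts have even weight.

Take $\sum_{i=1}^k\lambda_iJ_i\le w$ with $\sum\lambda_i=\tau$, where the $J_i$ are minimal $T$-joins, and hence forests. By choosing a basic optimal solution we may assume that $k\le m$ and $\lambda_1\ge\tau/m\ge mn$. Put $J=J_1$ and
$$w'=w-\sum_{i\ge2}\lfloor\lambda_i\rfloor J_i,\qquad \tau'=\tau-\sum_{i\ge2}\lfloor\lambda_i\rfloor .$$
Then $\lambda_1\le\tau'<\lambda_1+m$, and $w'\ge\lambda_1$ on $J$. Every $T$-cut has $w'$-weight at least $\tau'$, and $w'(D)\equiv\tau'|D\cap J|\pmod 2$ for every cut $D$.

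Let $u=w'$ on plain edges. For $e\in J$, let $u(e)$ be the least non-negative integer that is at least $\tau'-w'(e)$ and has the same parity. Thus $u(e)\le m$, and every cut has even $u$-weight. Let $D$ be led by $e$. If $u(e)\le1$ then $\sigma_D(u)\ge0$ by parity. Otherwise $\sigma_D(u)=w'(D)-\tau'\ge0$, since $D$ is a $T$-cut. So $u$ is admissible.

By \ref{circuits} it has a solution, and a minimal one has at most $u(J)\le mn\le\tau'$ members. Pad this list with empty sets to get $C_1,\ldots,C_{\tau'}$. The $T$-joins $J\triangle C_j$ have sum at most $w'$. Together with $\lfloor\lambda_i\rfloor$ copies of each $J_i$ $(i\ge2)$, they show that $w$ packs. This proves the second statement, which implies the third.

Now suppose that $(G,T)$ contains odd Petersen, with the sets $X_v$ partitioning $V(G)$, and let $r\ge3$. Choose a spanning tree on each $X_v$, and fifteen edges representing those of the Petersen graph. Give weight $r-2$ to five of them forming a perfect matching $M$, and weight one to the other ten. Give weight zero to all other edges outside the trees. Since each $|X_v\cap T|$ is odd, the tree edges can be given weights $r$ or $r+1$ so that members of $T$ have weighted degree congruent to $r$ modulo two, and the other vertices have even weighted degree. This weighting is Eulerian, with $\tau=r$.

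A packing would give $r$ perfect matchings of the Petersen graph, using each edge outside $M$ exactly once. But there are ten such edges, and each perfect matching uses none or four of them. So the third statement fails. This proves \ref{main}.\bbox

To deduce \ref{rgraph}, apply \ref{main} to the underlying simple graph, weighted by multiplicity, with $T=V(G)$. In an $r$-regular graph, $r$ disjoint $V(G)$-joins are perfect matchings. We have $m\le n^2/2$ in general, and Hendrey and Wood~\cite{HW} proved that $m\le5n$ for simple graphs with no Petersen minor.

\section{A minimal counterexample}

Suppose that \ref{circuits} is false. Choose a counterexample $(G,J,u)$ with least total weight on plain edges; subject to that with $|J|$ minimum; and subject to that with $u(J)$ minimum. It remains fixed from now on. Clearly $J\ne\emptyset$. By replacing each plain edge $e$ with $u(e)$ parallel edges, we may assume that $u=1$ on plain edges. We also assume that no vertex is isolated.

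We shall contract connected subgraphs, always so that the surviving edges of $J$ form a forest. The new vertex has odd degree in that forest exactly when the contracted subgraph contains an odd number of members of $T(J)$. So contraction cannot create odd Petersen. It also preserves admissibility.

A solution is {\em exact} if it meets the capacity of every plain edge with equality. For any list of circuits and any admissible weighting, the edges on which the two have different parities form an even subgraph. It follows that if capacities are at most one, every solution extends to an exact one. It also follows, since $J$ is a forest, that a list with the right sum on plain edges has the right parity on $J$. Note that $\sigma_D(C)\ge0$ for every circuit $C$ and led cut $D$.

A circuit $C$ is {\em removable} if $u-C$ is admissible. For $e\in J$, an {\em $e$-solution} is an exact solution for $u-2e$.

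\begin{thm}\label{basic}
No circuit is removable. For each $e\in J$ we have $u(e)\ge2$; there is an $e$-solution; and in each $e$-solution exactly $u(e)-2$ circuits contain $e$.
\end{thm}
\Proof
If $C$ is removable then $u-C$ has a solution by minimality, and we can add $C$ to it. If $u(e)\le1$, contract $e$, take an exact solution, and lift its circuits to $G$. By parity at least $u(e)$ of them contain $e$, a contradiction. So $u-2e$ is admissible, and has an exact solution by minimality. Such a list is not a solution for $u$, and so the last assertion follows by parity. This proves \ref{basic}.\bbox

\section{Large demands}

For a path $P$, we write $P[a,b]$ for its subpath between $a$ and $b$.

\begin{thm}\label{two}
$u(e)=2$ for every $e\in J$.
\end{thm}
\Proof
Suppose that $e=st$ has $u(e)=p+2$, where $p\ge1$. Take an $e$-solution with as many circuits as possible. Those containing $e$ give paths $P_1,\ldots,P_p$ from $s$ to $t$. Call the other circuits {\em free}. A {\em tree} will mean a component of $(V(G),J\setminus\{e\})$. A {\em part} is a component of the union of the trees and the free circuits.

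\claim{1}{Each $P_i$ meets each tree in a path or not at all.}
\Subproof
Otherwise some path of the tree has its two ends in $P_i$, and no other vertex or edge in $P_i$. Using it twice, we can split the circuit $P_i+e$ into two, contrary to the choice of solution. This proves (1).

\medskip
Let $A_{-1}=\emptyset$, and let $A_0$ be the vertex set of the part containing $t$. To obtain $A_{j+1}$, add to $A_j$ every part that some $P_i$ visits after its first visit to $A_j$. If $s\notin A_j$ then $A_{j+1}\ne A_j$; for otherwise $\delta(A_j)$ is led by $e$ and has only $p$ plain edges. Let $h$ be least with $s\in A_h$.

For $j<h$, call $c\in A_j$ {\em $j$-exposed} if a plain edge joins it to the component of $G\setminus A_j$ containing $s$. The only {\em $h$-exposed} vertex is $s$.

\claim{2}{Let $0\le j\le h$ and let $c$ be $j$-exposed. There are paths $Q_1,\ldots,Q_p$ from $s$ to $t$ in $G\setminus e$, and a weighting $x$ supported on $G[A_j]\setminus e$ and even on all cuts, such that:
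\begin{itemize}
\item[{\rm(a)}] $P_i$ and $Q_i$ have a common initial subpath, and the remainder of each lies in $G[A_j]$;
\item[{\rm(b)}] $x+\sum Q_i$ is at least the sum of the $P_i$ and the free circuits in $G[A_j]$, with equality on plain edges;
\item[{\rm(c)}] some path from $c$ to $t$ uses only edges of $J\setminus\{e\}$ and edges with $x>0$; and
\item[{\rm(d)}] if $D$ is led by $f\ne e$ and $\sigma_D(x)<0$, then $\sigma_D(x)=-2$, both ends of $f$ are in $A_{j-1}$, and $D$ separates $c$ from $t$.
\end{itemize}}
\Subproof
For $j=0$, take $Q_i=P_i$ and let $x$ be the sum of the free circuits in $G[A_0]$. We proceed by induction. Let $N$ be the sum of the free circuits in $G[A_j\setminus A_{j-1}]$. If $c\in A_{j-1}$ then $c$ is $(j-1)$-exposed, and it suffices to add $N$ to the weighting given by the inductive hypothesis.

So let $c$ lie in a part $K$ outside $A_{j-1}$. We may assume that $P=P_1$ visits $K$ after its first vertex $b$ in $A_{j-1}$. Let $a$ be the first vertex of $P[b,t]$ in $K$, and let $c'$ be the last vertex of $P[b,a]$ in $A_{j-1}$. Travelling along $P[c',a]$ and then through $K$ to $c$, we see that $c'$ is $(j-1)$-exposed. Take $Q_1,\ldots,Q_p$ and $x$ for $j-1$ and $c'$. By (a), $Q_1$ includes $P[s,a]$.

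Let $U$ consist of $A_{j-1}$ and the vertices of all trees meeting $P[b,c']$. Then $U\subseteq A_j$, and $U$ is disjoint from $K$. By (1),
\begin{equation}
\mbox{every vertex of $P$ in $U$ belongs to $A_{j-1}$ or to $P[b,c']$.}\tag{$*$}
\end{equation}
Hence the component $S$ of $G\setminus U$ containing $s$ includes $P[s,b]\setminus b$ and $P[c',a]\setminus c'$. Contract $S$ to a vertex, still called $s$. The only edge of $J$ now incident with $s$ is $e$. The path $P[b,c']$, with the preceding and following edges of $P$, becomes a circuit $C$ through $s$.

We claim that $y=x+C+2e$ is admissible in the contracted graph. It is even on cuts. A cut led by $e$ has a plain edge with $y>0$, by (c) and since $C$ contains $s$ and $c'$; so by parity its plain edges have weight at least two. Now let $D$ be led by $f\ne e$. We may assume that $\sigma_D(x)<0$. By (d), $f$ has its ends in $A_{j-2}$, and $D$ separates $c'$ from $t$, and hence from $s$. Since $a\notin A_{j-1}$, the path $P[s,a]$ does not meet $A_{j-2}$. Thus $C$ meets $D$ and avoids $f$, so $\sigma_D(C)\ge2$ and $\sigma_D(y)\ge0$, as claimed.

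On plain edges $y\le u$, and $y$ vanishes on some plain edge of $Q_1[a,t]$. So $y$ has an exact solution. Exactly two of its circuits pass through $s$, and each uses $e$ and one edge of $C$ at $s$. They give paths $R$ from $b$ to $t$ and $R'$ from $c'$ to $t$. These paths and the remaining circuits lie in $G[U]$. Let $N'$ be the sum of the remaining circuits. Put
$$x'=N+N'+R'+Q_1[c',t],$$
and replace $Q_1$ by the path $P[s,b]\cup R$. Then (a), (b) and (c) hold for $j$, $c$ and $x'$.

For (d), let $D$ be led by $f\ne e$, with $\sigma_D(x')<0$. The paths $R'$ and $Q_1[c',t]$ in the definition of $x'$ have the same ends. So both contain $f$ and no other edge of $D$, and $\sigma_D(N)=0$ and $\sigma_D(x')=-2$. By (a) and $(*)$, both ends of $f$ lie in $A_{j-1}$. In particular $f$ is not in $P[c',a]$, and so $D$ separates $a$ from $t$. No edge of $K$ is in $D$, since $f\notin E(K)$ and $\sigma_D(N)=0$. Hence $D$ separates $c$ from $t$. This proves (2).

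\medskip
Apply (2) with $j=h$ and $c=s$. A cut led by $f\ne e$ does not separate $s$ from $t$. So (c) and (d) show that $x+2e$ is admissible. It has smaller plain weight than $u$, because $Q_1$ has a plain edge, and hence it has a solution. Adding the circuits $Q_i+e$ and the free circuits outside $A_h$ gives a solution for $u$, a contradiction. This proves \ref{two}.\bbox

\section{Chains of circuits}

By \ref{two}, the plain edges form an even subgraph $F$, and no circuit of an $e$-solution contains $e$.

\begin{thm}\label{chain}
Let $e=st\in J$. The circuits of every $e$-solution can be numbered $C_1,\ldots,C_k$ so that $s$ lies only in $C_1$, $t$ lies only in $C_k$, and distinct $C_i,C_j$ share a vertex if and only if $|i-j|=1$.
\end{thm}
\Proof
The circuits cover all edges of $G\setminus e$, and $e$ is not a cut-edge since $u$ is admissible. Take a shortest sequence $C_1,\ldots,C_k$ of them, with $s\in V(C_1)$ and $t\in V(C_k)$, in which consecutive terms meet. Suppose that some circuit $C$ of the solution is omitted. A cut led by $e$ has two plain edges in some $C_i$. For the other led cuts $D$, the circuits different from $C$ show that $\sigma_D(u-C)\ge0$. So $C$ is removable, contrary to \ref{basic}. This proves \ref{chain}.\bbox

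\begin{thm}\label{perm}
$F$ consists of two disjoint circuits of odd length, and $J$ is a perfect matching between them.
\end{thm}
\Proof
By \ref{chain}, $G$ is connected and loopless. In an $e$-solution each other edge of $J$ lies in exactly two circuits, while each end of $e$ lies in only one. So $J$ is a matching, and its ends, which we call {\em terminals}, have degree two in $F$. Other vertices have degree two or four. One of degree two could be suppressed, contrary to minimality; so they have degree four.

\claim{1}{$F$ has two components $F_1,F_2$. Each contains an odd number of terminals, and every edge of $J$ joins them.}
\Subproof
Let $e=st\in J$ and take $C_1,\ldots,C_k$ as in \ref{chain}. Let $H_1$ and $H_2$ be the unions of the $C_i$ with $i$ odd and even respectively. If $F$ has a path $P$ from $s$ to $t$, then the even subgraphs $H_1\triangle(P+e)$ and $H_2\triangle(P+e)$ give a solution for $u$. So $s,t$ lie in different components of $F$.

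The vertices of odd degree in $F\cap H_1$ are the terminals other than $s,t$. Hence a component of $F$ has an odd number of terminals if and only if it contains $s$ or $t$. Since $e$ is arbitrary and $G$ is connected, this proves (1).

\claim{2}{Let $v\in V(F_1)$ have degree four, and let $s\in V(F_1)$ be a terminal. Then some component of $F_1\setminus v$ avoids $s$ and has an odd number of terminals.}
\Subproof
Let $e=st\in J$, and take an $e$-solution $C_1,\ldots,C_k$ with $k$ maximum. Let $v$ lie in $C_i$ and $C_{i+1}$. The {\em left attachments} are the vertices of $C_i\cap C_{i-1}$, or $s$ if $i=1$. The {\em right attachments} are those of $C_{i+1}\cap C_{i+2}$, or $t$ if $i+1=k$. Suppose that $C_i+C_{i+1}$ is written as a sum of at least two circuits. Then there are exactly two, by the choice of $k$; and by \ref{chain} neither contains both a left and a right attachment.

First suppose that $C_i,C_{i+1}$ are edge-disjoint. If they share two vertices then their union is two-connected, so it has a circuit through a left and a right attachment, which is impossible. Thus they share only $v$. Let $B=C_1\cup\cdots\cup C_i$. Since $F_2$ contains $t$ and not $v$, it is disjoint from $B$. By (1), $s$ is the only terminal in $B$. Contract $B$, and take a solution by minimality. Just two circuits pass through the new vertex, and both contain $e$. Two edge-disjoint paths of $B$ from $s$ to $v$ extend them to a solution in $G$, a contradiction.

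So $C_i,C_{i+1}$ share an edge. Put $H=C_i\triangle C_{i+1}$. For each even subgraph $Z$ of $H$, the graphs $C_i\triangle Z$ and $C_{i+1}\triangle Z$ are non-empty and have sum $C_i+C_{i+1}$. Hence both are circuits, and $Z$ contains all the attachments or none. In particular, each circuit of $H$ through $v$ uses one edge of $C_i$ and one of $C_{i+1}$ at $v$.

It follows that the edges at $v$ lead to two components of $H\setminus v$, each receiving one edge of $C_i$ and one of $C_{i+1}$. The attachments all lie on one circuit of $H$, so one of these components, say $B'$, contains none. Then $B'$ avoids $s$, $t$ and all other circuits of the solution, and so it is a component of $F_1\setminus v$. Its vertices of odd degree in $F\cap C_i$ are its terminals, and just one edge of $F\cap C_i$ leaves it. So it has an odd number of terminals. This proves (2).

\medskip
Suppose that $v\in V(F_1)$ has degree four. Since $F_1$ is even, $F_1\setminus v$ has at most two components. Apply (2), and then apply it again with $s$ in the component obtained. There are two components, each with an odd number of terminals, contrary to (1). So $F_1$ is a circuit, and likewise $F_2$. This proves \ref{perm}.\bbox

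\section{Permutation graphs}

Call the edges of $J$ {\em rungs}, and let $\ell=|J|$. Thus $\ell$ is odd and at least three. Let $\Lambda$ be the graph whose vertices are the rungs, with a circuit of {\em red} edges given by $F_1$ and a circuit of {\em blue} edges given by $F_2$.

No two rungs are adjacent in both colours. For otherwise they lie in a circuit $C$ of $G$ of length four. The edges of weight one in $u-C$ then form a Hamilton circuit, and so $C$ is removable. Hence $\Lambda$ is simple and $\ell\ge5$.

A {\em pentad} is a set $X$ of five rungs that can be labelled so that their red cyclic order is $0,1,2,3,4$ and their blue cyclic order is $0,2,4,1,3$, up to reversal. Its union with $F$ is a subdivision of the Petersen graph. The other rungs fall into five {\em red gaps} between consecutive members of $X$, and also into five {\em blue gaps}. The {\em edges of $X$} are those of $\Lambda[X]$; they correspond to the empty gaps.

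We say $X$ is {\em red-bad} if some red gap of odd size lies between two empty red gaps. We define {\em blue-bad} similarly.

\begin{thm}\label{bad}
There is a pentad, and every pentad is red-bad or blue-bad.
\end{thm}
\Proof
The first assertion is Ellingham's~\cite{Ellingham}; the following argument is essentially from~\cite{KSY}. Fix a rung $x$, and read both cyclic orders from $x$. Join two other rungs when the orders disagree on them. An induced four-vertex path in this graph forms a pentad with $x$.

Suppose there is no such path. By Seinsche's theorem~\cite{Seinsche}, each induced subgraph with at least two vertices is disconnected or has disconnected complement. Take a minimal set of at least two rungs that is an interval in both orders. The components of the subgraph it induces, and those of the complement, are intervals in both orders. So one of these two graphs has no edges. Then two rungs are adjacent in both colours, a contradiction.

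Now let $X$ be a pentad that is not red-bad, with $g_i$ rungs in the red gap after $i$. We divide $F_1$ into five paths, each with an odd number of vertices and one end of a rung of $X$. For this we need integers $a_i$ with $0\le a_i\le g_i$ and $a_i\equiv a_{i-1}+g_{i-1}\pmod2$; here $a_i$ counts the vertices of gap $i$ assigned to rung $i$. The congruences are consistent since $\sum g_i=\ell-5$ is even. The only further requirement is that $a_i$ be even when $g_i=0$. Since $X$ is not red-bad, the congruences give the same parity to $a_i$ at all empty gaps, so this can be arranged.

If $X$ is not blue-bad either, we divide $F_2$ in the same way, and the ten paths give odd Petersen. This proves \ref{bad}.\bbox

\begin{thm}\label{triangle}
$\Lambda$ has no triangle.
\end{thm}
\Proof
Otherwise we may assume that $xp,xq$ are blue and $pq$ is red. Write the red order as $x,V,p,q,U$ and the blue order as $x,p,W,q$, where $W$ is an ordering of $U\cup V$. The sets $U,V$ are non-empty and their sizes have the same parity.

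Number the rungs after $x$ as $1,\ldots,\ell-1$ in red order. Let $\alpha$ be the matching with pairs $(1,2),(3,4),\ldots$, and let $\alpha'$ have pairs $(2,3),(4,5),\ldots,(\ell-1,1)$. Define $\beta,\beta'$ in the same way from the blue order. Let $\gamma'$ be the one of $\alpha,\alpha'$ containing $pq$, and let $\gamma$ be the other.

The components of $\gamma\cup\beta$ and of $\gamma'\cup\beta'$ correspond to circuits of $G$, where the pairs $(\ell-1,1)$ pass through the ends of $x$. These circuits form an $x$-solution. Number them as in \ref{chain}, with $C_1$ through the end of $x$ in $F_1$. Since $pq\in\gamma'\cap\beta'$, the only rungs of $C_k$ are $p$ and $q$. Hence both lie in $C_{k-1}$, which comes from $\gamma\cup\beta$. Also $k\ge3$, since each of the $\ell-1\ge4$ rungs other than $x$ is in two circuits.

Let $L=V\cup\{p\}$ and $R=U\cup\{q\}$, except that if $|V|$ is even we omit the two red neighbours of $x$. Each of $L,R$ is a union of pairs of $\gamma$. The omitted rungs, if any, form the pair of $\gamma$ used by $C_1$, so $C_{k-1}$ avoids them. Since $C_{k-1}$ contains $p$ and $q$, at least two pairs of $\beta$ join $L$ to $R$.

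An {\em inversion} is a pair $y\in R$, $z\in L$ with $y$ before $z$ in the blue order. Then $y\in U$ and $z\in V$, and $\{x,z,p,q,y\}$ is a pentad. It could be red-bad only if $|V|$ is even and one of $y,z$ is a red neighbour of $x$, which we have excluded. So it is blue-bad. Its blue order is $x,p,y,z,q$, and $qx,xp$ are edges. Thus $y,z$ are consecutive in $W$, with an odd number of terms before $y$. In other words, $yz\in\beta$.

There is therefore at most one inversion, since two would give a third between non-consecutive rungs. If there is none then all of $L$ precedes all of $R$. If there is one then the rest of $L$ precedes it and the rest of $R$ follows it. Either way at most one pair of $\beta$ joins $L$ to $R$, a contradiction. This proves \ref{triangle}.\bbox

\noindent{\bf Proof of \ref{circuits}.}
We obtain a contradiction by exchanging rungs in pentads. Everything below also holds with the colours exchanged.

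Label a red-bad pentad $X$ so that $12$ and $34$ are red edges and the red gap $I$ between $2$ and $3$ has odd size. Since $\ell-5$ is even, at most one of $40,01$ is an edge. We say $X$ has {\em type two} or {\em type three} according to its number of red edges.
\begin{itemize}
\item For type two, the labelling has the symmetry $1\leftrightarrow4$, $2\leftrightarrow3$.
\item For type three we arrange that $01$ is an edge. Then the red gap $I'$ between $4$ and $0$ is also odd, and there is the symmetry $0\leftrightarrow2$, $3\leftrightarrow4$, $I\leftrightarrow I'$.
\end{itemize}
Denote the blue gaps by $B_{02},B_{24},B_{41},B_{13},B_{30}$. For $z\in I$ we get a new pentad $X_z$ by putting $z$ in place of the rung shown below. If $X_z$ is blue-bad, one of the pairs in the last column consists of blue edges, and the stated parity holds.
$$
\begin{array}{c|c|l}
z\mbox{ in}&\mbox{replaces}&\mbox{possible pairs}\\ \hline
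B_{02}\cup B_{24}&2&\{0z,41\},\ \{0z,13\},\ \{z4,13\},\ \{z4,30\},\ \{41,30\}\\ \hline
B_{13}\cup B_{30}&3&\{z0,41\},\ \{1z,02\},\ \{02,41\},\\
&&\{z0,24\}\mbox{ with $|B_{02}|$ odd},\ \{1z,24\}\mbox{ with $|B_{41}|$ odd}\\ \hline
B_{41}&0&\{24,13\},\\
&&\{24,z1\}\mbox{ or }\{4z,13\}\mbox{ with $|B_{41}|$ even}
\end{array}
$$
Each entry involving $z$ determines $z$, as the first or last rung of a particular gap.

\claim{1}{$X_z$ is blue-bad, except possibly when $X$ has type three and $z$ replaces $2$.}
\Subproof
By \ref{bad} it suffices to show that $X_z$ is not red-bad. If $z$ replaces $2$ or $3$, its red edges form a single path. If $z$ replaces $0$, its red gap between $4$ and $1$ is non-empty and even. Its two red gaps beside $z$ have total size $|I|-1$, so if one is empty the other is even. This proves (1).

\medskip
Call a pentad {\em light} if it is bad in one colour and has no two disjoint edges of the other colour.

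\claim{2}{No light pentad has type two.}
\Subproof
Let $X$ be light and red-bad of type two, with set of blue edges $Y$. By \ref{triangle}, $Y$ includes neither $\{24,41\}$ nor $\{41,13\}$. Also, if $I=\{z\}$ then $z$ is not a blue neighbour of $1$ or $4$. Up to symmetry there are four cases. In each, the table allows at most two rungs in $I$, and so $I=\{z\}$ for some $z$.
\begin{itemize}
\item $Y\subseteq\{02,30\}$. Then $z$ is last in $B_{24}$ or first in $B_{13}$, so it is a blue neighbour of $4$ or $1$, a contradiction.
\item $Y=\{02,24\}$. Then $z$ is first in $B_{13}$ or last in $B_{41}$, so it is a blue neighbour of $1$, a contradiction.
\item $Y=\{41\}$. Then $z$ is first in $B_{02}$ or last in $B_{30}$, and by symmetry we assume the former. Now $X_z$ has blue edges $0z,41$ and red edges $z3,34$. With colours exchanged, this is the first case.
\item $Y=\{24\}$. The candidates are the last rung of $B_{30}$, and one blue neighbour of $1$, determined by the parity of $|B_{41}|$. So $z$ is the former. Now $X_z$ has blue edges $z0,24$ and red edges $12,2z$. With colours exchanged, this is the second case.
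\end{itemize}
This proves (2).

\medskip
If $X$ is red-bad of type three, then by \ref{triangle}
\begin{equation}
\mbox{$02$ is not an edge, and no two consecutive terms of $24,41,13,30$ are edges.}\tag{$\dagger$}
\end{equation}

\claim{3}{No pentad is light.}
\Subproof
Let $X$ be light and red-bad; by (2) it has type three. By $(\dagger)$ it has at most one blue edge, and by symmetry we may assume that $13,30$ are not edges. Let $z\in B_{13}$. If $z\in I$, the table shows that $z$ is first in $B_{13}$, $24$ is an edge, and $|B_{41}|$ is odd. If $z\in I'$, the table and symmetry show that $z$ is last in $B_{13}$, $41$ is an edge, and $|B_{13}|$ is even.

Since $24,41$ are not both edges, it follows that $|B_{13}|=1$, and hence $|B_{41}|$ is odd. Now let $z'\in B_{41}$. If $z'\in I$ then $|B_{41}|$ must be even, and if $z'\in I'$ then $30$ or $02$ must be an edge. Both are false. This proves (3).

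\claim{4}{If $X$ is red-bad and there exists $z\in I\cap B_{41}$, then $24$ and $13$ are not both edges.}
\Subproof
Otherwise the rungs $1,2,4,3$ lie in a circuit $C$ of $G$ of length eight. The edges of weight one in $u-C$ form two disjoint circuits covering $V(G)$, one using rungs $2,3$ and the other using rungs $1,4$. Both $0$ and $z$ join these two circuits. Hence every cut led by a rung of weight two has two plain edges outside $C$. Cuts led by a rung of weight one satisfy the required inequality by parity. So $C$ is removable, contrary to \ref{basic}. This proves (4).

\claim{5}{No pentad is bad of type two, in either colour.}
\Subproof
Let $X$ be red-bad of type two. If $z\in I\setminus B_{41}$ then $X_z$ is light. So $I\subseteq B_{41}$. In particular, for every such pentad the gap $B_{41}$ is non-empty.

Take $z\in I$. By (1), (4) and symmetry, we may assume that the blue edges of $X_z$ are exactly $24$ and $z1$. Thus $X_z$ is blue-bad of type two, with $2,4,z,1$ in the roles of $1,2,3,4$. Its gap corresponding to $B_{41}$ is the red gap between $1$ and $2$, which is empty, a contradiction. This proves (5).

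\medskip
By \ref{bad} and (5), we may assume that some $X$ is red-bad of type three. Let $z\in I$. If $z$ replaces $0$, then $X_z$ is blue-bad of type three, and so $24,13$ are both edges, contrary to (4). If $z$ replaces $2$ and is not last in $I$, then $X_z$ is red-bad of type two, with red edges $34,01$, contrary to (5). If $z$ replaces $3$ and is not first in $I$, then $X_z$ is light, contrary to (3).

So $|I|\le2$, and hence $|I|=1$. By symmetry $|I'|=1$, so $\ell=7$. But then at least three blue gaps of $X$ are empty, contrary to $(\dagger)$. This proves \ref{circuits}, and completes the proofs of \ref{main} and \ref{rgraph}.\bbox

\begin{thebibliography}{99}
\bibitem{AGZ} B. Alspach, L. Goddyn and C.-Q. Zhang, ``Graphs with the circuit cover property'', {\em Trans. Amer. Math. Soc.} 344 (1994).
\bibitem{CES} M. Chudnovsky, K. Edwards and P. Seymour, ``Edge-colouring eight-regular planar graphs'', {\em J. Combin. Theory Ser. B} 115 (2015).
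\bibitem{CL} J. Cohen and C. Lucchesi, ``Minimax relations for $T$-join packing problems'', {\em Proc. Fifth Israeli Symposium on Theory of Computing and Systems} (1997).
\bibitem{EJ} J. Edmonds and E. L. Johnson, ``Matching, Euler tours and the Chinese postman'', {\em Math. Programming} 5 (1973).
\bibitem{ESST} K. Edwards, D. Sanders, P. Seymour and R. Thomas, ``Three-edge-colouring doublecross cubic graphs'', {\em J. Combin. Theory Ser. B} 119 (2016).
\bibitem{Ellingham} M. N. Ellingham, ``Petersen subdivisions in some regular graphs'', {\em Congr. Numer.} 44 (1984).
\bibitem{HW} K. Hendrey and D. R. Wood, ``The extremal function for Petersen minors'', arXiv:1508.04541.
\bibitem{apex} Y. Inoue, K. Kawarabayashi, R. Matsuo, A. Miyashita, B. Mohar and T. Sonobe, ``Three-edge-coloring apex cubic graphs'', arXiv:2608.22870.
\bibitem{KSY} T. Kaiser, J.-S. Sereni and Z. Yilma, ``Multiple Petersen subdivisions in permutation graphs'', {\em Electron. J. Combin.} 20 (2013).
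\bibitem{LM} M. Laso\'n and M. Micha{\l}ek, ``A note on seminormality of cut polytopes'', {\em SIAM J. Discrete Math.} 36 (2022).
\bibitem{Pinter} J. Pint\'er, ``Nowhere-zero 4-flows in graphs excluding a proper minor of the Petersen graph'', arXiv:2607.22267.
\bibitem{RST2} N. Robertson, P. Seymour and R. Thomas, ``Tutte's edge-colouring conjecture'', {\em J. Combin. Theory Ser. B} 70 (1997).
\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, ``Excluded minors in cubic graphs'', arXiv:1403.2118.
\bibitem{Seinsche} D. Seinsche, ``On a property of the class of $n$-colorable graphs'', {\em J. Combin. Theory Ser. B} 16 (1974).
\bibitem{sums} P. D. Seymour, ``Sums of circuits'', in {\em Graph Theory and Related Topics}, Academic Press (1979).
\bibitem{cycling} P. D. Seymour, ``Matroids and multicommodity flows'', {\em European J. Combin.} 2 (1981).
\end{thebibliography}

\end{document}
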